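# IRREVERSIBILITY OF RETARDED INTERACTIONS: AN EXACT H-THEOREM AND A CRITERION FOR RELAXATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact energy balance is derived for confined extended particles with a retarded pair potential $U$. It involves neither probability nor an expansion in the delay. Under the Wiener condition on the form factor, it yields a complete classification in terms of $W(x)=-|x|U(x)$, assumed bounded and continuous. If $W$ is positive definite, any number of particles comes to rest in any vessel. If $-W$ is positive definite, every motion either comes to rest or has unbounded energy. In all other cases some vessel admits exactly periodic motion. The case of constant $W$ proves relaxation for $N$ particles coupled to a scalar wave field, and settles a problem left open by Komech, Kopylova and Spohn for $N=1$.

**Highlights**

- An H-theorem holds to all orders in the retardation
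- A necessary and sufficient condition for relaxation is found
- Loss of time-reversal symmetry does not by itself exclude perpetual periodic motion

## 1. Introduction

Zubkov and Zubkova [1], following Zakharov [2,3], derived a kinetic equation with retarded interactions and inferred irreversibility from its lack of time-reversal symmetry. That argument supplies no monotone quantity and no statement about large times. Later work, reviewed in [4], computed the change of energy to first order in the delay. The review also points out that irreversibility alone does not establish an approach to equilibrium. Rigorous dissipation is known for a Vlasov model with a truncated radiation reaction [5].

With full retardation, Komech, Spohn and Kunze [6] proved that *one* confined relativistic particle coupled to a scalar wave field comes to rest. Komech, Kopylova and Spohn [7] treated one nonrelativistic particle moving *in a plane*, and stated the general case as an open problem. For many particles the Vlasov limit is known [8]. Bounded nonradiating motion has been excluded for one or two point charges in electrodynamics [9].

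The closest many-particle relaxation theorem is due to Vavasseur [10]; see also [11]. It concerns memory kernels of product form $p(t-s)\Sigma(x-y)$ with sign conditions on their Fourier transforms. The retarded kernel $U(x-y)\delta(t-s-|x-y|/c)$ is not of this form. We take from [6,10] the general strategy of bounding the total dissipation and then identifying the motions that dissipate nothing.

This paper determines *exactly which potentials* make retardation a mechanism of relaxation. The new ingredients are an H-function with finite memory, two lemmas on nonradiating densities, and a construction of periodic motions. The classification is collected in Theorem 6.

## 2. Smoothed density and the kinetic equation

We write

$$U(x)=-W(x)/|x|,\qquad x\in\mathbb R^3,$$

where $W\not\equiv0$ is real, radial, bounded and continuous. Smoothing is performed with a real radial form factor $\chi\in C_c^\infty$, $\chi\not\equiv 0$. Where stated, we use the Wiener condition

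$$\hat\chi(k)=\int e^{-ik\cdot x}\chi(x)\,dx\ne0\quad\text{for all }k\in\mathbb R^3. \tag{1}$$

It holds, for example, for a Gaussian multiplied by the self-convolution of a radial bump function.

A *vessel* is a bounded open set $\Omega$ with a potential $0\le V\in C^2(\Omega)$ that tends to infinity at $\partial\Omega$. Choose a ball $B_R\supset\overline\Omega+\operatorname{supp}\chi$ centred at the origin, and put $\tau=2R/c$. The kinetic energy $K(p)$ is either $p^2/2m$ or $c\sqrt{m^2c^2+p^2}-mc^2$. In both cases $v=\nabla K$ satisfies $|v|^2\le 2K/m$.

The phase density $f_t$ is a finite nonnegative measure on $\Omega\times\mathbb R^3$, with spatial marginal $\rho_t$. Define

$$\sigma(\cdot,t)=\chi*\rho_t,\qquad \Phi(x,t)=\int U(x-y)\,\sigma\Big(y,t-\frac{|x-y|}{c}\Big)dy,\qquad \Psi=\chi*\Phi .$$

The kinetic equation is

$$\partial_tf+v\cdot\nabla_xf+(F-\nabla V-\nabla\Psi)\cdot\nabla_pf=0. \tag{2}$$

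Here $F(x,t)$ is the force of an incoming field. We assume that $F$ and $\nabla_xF$ are continuous on $\overline\Omega\times[0,\infty)$, and that $\sup_x|F(x,t)|$ is integrable and tends to zero. The case $F=0$ is the purely retarded dynamics.

The data are a compactly supported $f_0$ and a weakly continuous history $\rho_t$ of the same mass on $[-\tau,0]$. Solutions are measures transported by the characteristics. The $x$-derivatives of $\Psi$ are bounded, and depend in a Lipschitz way on the past of $\rho$ in the Kantorovich distance $d$. Thus $K+V$ grows at most quadratically along characteristics, and Dobrushin's contraction argument [12] gives a unique global solution.

For $f_t=\sum_{i=1}^N\delta_{(x_i,p_i)}$, equation (2) is exactly the system

$$\dot x_i=v(p_i),\qquad \dot p_i=(F-\nabla V-\nabla\Psi)(x_i,t). \tag{3}$$

Its static energy, for $X=(x_1,\dots,x_N)$, is

$$\mathcal U(X)=\sum_iV(x_i)+\tfrac12\sum_{i,j}(\chi*\chi*U)(x_i-x_j).$$

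If $\chi$ is replaced by $\delta$ and external forces are dropped, expansion of (2) to first order in $1/c$ gives the closed equation (14) of [1], with $U_{eff}=-W/c$. The model (3) differs from the microscopic model of [1] in two respects: the particles are extended, and their self-action is kept. Section 7 shows that the self-action is indispensable.

## 3. The basic energy balance

Let $\langle\cdot\rangle$ denote the average over unit vectors $n$. Put

$$[a]=\iint W(x-y)a(x)a(y)\,dx\,dy,\qquad \dot\sigma_{n,u}(x)=\partial_t\sigma(x,u+n\cdot x/c).$$

We introduce the instantaneous interaction energy, the radiated power and the near-field energy:

$$E_{int}(t)=\tfrac12\iint U(x-y)\sigma(x,t)\sigma(y,t)\,dx\,dy,\qquad P(u)=\frac1c\big\langle[\dot\sigma_{n,u}]\big\rangle,$$

$$Q(t)=\frac1c\int_{t-R/c}^{t+R/c}\big\langle[\dot\sigma_{n,u}\,\mathbf 1_{\{u+n\cdot x/c\le t\}}]\big\rangle\,du .$$

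Both $Q(t)$ and $P(t-R/c)$ depend only on the motion during $[t-\tau,t]$.

**Lemma 1.** *Let $\sigma$ and $\dot\sigma$ be continuous for $t\ge0$ and supported in $B_R$. No equation of motion is assumed. Then for $t\ge\tau$*

$$\int\Phi\,\dot\sigma\,dx=\frac d{dt}(E_{int}+Q)+P(t-R/c). \tag{4}$$

*Proof.* Let $\tilde Q(t)=Q(t)+\int_{R/c}^{t-R/c}P\,du$. Then

$$\tilde Q(t)=\frac1c\iint W(x-y)\Big\langle\int_{R/c}^{\,t-\max(n\cdot x,\,n\cdot y)/c}\dot\sigma_{n,u}(x)\,\dot\sigma_{n,u}(y)\,du\Big\rangle dx\,dy .$$

Differentiating the upper limit and using the symmetry in $x,y$ gives

$$\frac{d\tilde Q}{dt}=\frac2c\iint W(x-y)\,\dot\sigma(x,t)\Big\langle \mathbf 1_{\{n\cdot(x-y)>0\}}\,\dot\sigma\Big(y,t-\frac{n\cdot(x-y)}c\Big)\Big\rangle dx\,dy .$$

Put $r=|x-y|$. As $n$ ranges over the sphere, $n\cdot(x-y)/c$ is uniformly distributed on $[-r/c,r/c]$. The average therefore equals $\frac c{2r}\big(\sigma(y,t)-\sigma(y,t-r/c)\big)$. Since $W/r=-U$, we obtain $d\tilde Q/dt=-\dot E_{int}+\int\Phi\dot\sigma\,dx$. ∎

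By Bochner's theorem, $W$ is positive definite exactly when $W(x)=\int e^{iq\cdot x}\lambda(dq)$ with a finite measure $\lambda\ge0$. This measure is rotation invariant, and

$$[a]=\int|\hat a(q)|^2\lambda(dq). \tag{5}$$

**Theorem 1 (H-theorem).** *Let $E=\int(K+V)\,df_t+E_{int}$ and $H=E+Q$. Every solution of (2) satisfies, for $t\ge\tau$,*

$$\frac{dH}{dt}=-P(t-R/c)+\int v\cdot F\,df_t. \tag{6}$$

*If $W$ is positive definite, then $P,Q\ge0$. For $F=0$ the function $H$ is then nonincreasing and bounded below. If $-W$ is positive definite and $F=0$, then $H$ is nondecreasing.*

*Proof.* Along characteristics, $\frac d{dt}(K+V)=v\cdot(F-\nabla\Psi)$. Since $\chi$ is even,

$$\int v\cdot\nabla\Psi\,df_t=\int\Phi\dot\sigma\,dx. \tag{7}$$

Now (4) gives (6), and (5) gives the signs. Finally $|E_{int}|\le C_0$, because $\sigma$ is bounded and supported in $B_R$. ∎

To first order in $1/c$, and with $F=0$, the balance reads $\dot E=-[\dot\sigma]/c$. This is the law given in [4], where its kernel is written as $\int\hat U(q)|k-q|^{-4}dq$ and decrease of energy is inferred from $\hat U\ge0$. That integral exists in general only as a finite part. It is then a positive multiple of $\hat W(k)$, whose sign is not fixed by that of $\hat U$. For instance, the repulsive Yukawa potential has $\hat U>0$ and $\hat W<0$.

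## 4. First case of relaxation: nonconstant $W$

Consider a weakly continuous family $\rho_t$, $t\in\mathbb R$, of signed measures on $\overline B_R$ with bounded total variation. For a Schwartz function $h$ and a continuous function $\varphi$, put

$$A[\varphi](u,n,q)=\iint\varphi(x)\,e^{-iq\cdot x}\,h(t-u-n\cdot x/c)\,\rho_t(dx)\,dt .$$

We call the family *silent at $q$* if $A[1]$ is independent of $u$ for all $h$ and $n$.

**Lemma 2.** *Let $W$ or $-W$ be positive definite, with Bochner measure $\lambda$. Suppose a solution of (2) has bounded kinetic energy and $\int^\infty|P|\,du<\infty$. Then every sequence $t_j\to\infty$ has a subsequence along which $\rho_{t_j+t}$ converges, locally uniformly in $t$, to a $d$-Lipschitz family $\rho^*_t$. The family $\chi*\rho^*_t$ is silent at every $q\in\operatorname{supp}\lambda$.*

*Proof.* The bound on $\int|v|\,df_t$ makes $\rho_t$ Lipschitz in $d$, so the Arzelà–Ascoli theorem gives the subsequence. Set

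$$Y_j(u,n,q)=\int e^{-iq\cdot x}\sigma(x,t_j+u+n\cdot x/c)\,dx .$$

For $u_1<u_2$, formula (5) and the Cauchy–Schwarz inequality give

$$\Big\langle\int|Y_j(u_2)-Y_j(u_1)|^2\,d\lambda\Big\rangle\le c\,(u_2-u_1)\int_{t_j+u_1}^{t_j+u_2}|P|\,du\to0 .$$

The $Y_j$ converge boundedly to the continuous function $Y^*$ built from $\chi*\rho^*$. Hence $Y^*$ is independent of $u$ for all $n$ and all $q\in\operatorname{supp}\lambda$. The same holds for $A[1]=\int h(u'-u)Y^*(u')\,du'$. ∎

**Lemma 3.** *A family that is silent at every point of a sphere $|q|=q_0>0$ is independent of time.*

*Proof.* Fix $h$. Call $\varphi$ admissible if $A[\varphi]$ is independent of $u$ for all $n$ and all $|q|=q_0$. The constant $1$ is admissible. Let $\varphi$ be any admissible function.

Differentiating in $q$ in a direction $e\perp q$ shows that $A[(e\cdot x)\varphi]$ is independent of $u$ at that pair $(n,q)$.

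Differentiating in $n$ in a direction $e\perp n$ shows that $\partial_uA[(e\cdot x)\varphi]$ is independent of $u$. Since $A[(e\cdot x)\varphi]$ is bounded in $u$, it is itself independent of $u$.

If $n$ and $q$ are not parallel, these two sets of directions span $\mathbb R^3$. Parallel pairs follow by continuity. Thus the product of $\varphi$ with any linear function is admissible.

All polynomials, and hence all continuous functions, are therefore admissible. For fixed $n,q$, the test functions $\varphi(x)e^{-iq\cdot x}h(t-n\cdot x/c)$ determine the measure $\rho_t(dx)\,dt$. This measure is consequently invariant under time shifts, and weak continuity finishes the proof. ∎

We say that a solution of (3) *comes to rest* if $p_i\to0$, $\dot p_i\to0$, $\mathcal U(X(t))$ has a finite limit, and $X(t)$ approaches the set of critical points of $\mathcal U$. If these points are isolated, $X(t)$ converges to one of them, since its limit set is connected.

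**Theorem 2.** *Let $W$ be positive definite and nonconstant. Condition (1) is not required.*

*(a) For every solution of (2) and every $T>0$,*

$$\sup_{|s|\le T}d(\rho_{t+s},\rho_t)\to0,\qquad \sup_{B_R}|\Phi(\cdot,t)-U*\sigma(\cdot,t)|\to0\qquad(t\to\infty). \tag{8}$$

*(b) For every $N$, every solution of (3) comes to rest.*

*Proof.* (a) We have $H+C_0\ge\int(K+V)\,df_t$. The last term of (6) is therefore at most $C\sup_x|F|\,(H+C_0+1)$ in modulus. Gronwall's inequality bounds $H$. It follows that $\int(K+V)\,df_t$ is bounded, that $\int^\infty P<\infty$, and that $H$ converges.

Since $W$ is not constant, $\operatorname{supp}\lambda$ contains a sphere of positive radius. By Lemmas 2 and 3, every limit $\chi*\rho^*$ is static. The entire function $\hat\chi$ is nonzero on a dense set, so $\rho^*$ is static as well. This proves the first limit in (8). The second follows because $\sigma(\cdot,t-s)-\sigma(\cdot,t)\to0$ uniformly for $0\le s\le\tau$.

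(b) The energy bound keeps $(x_i,p_i)$ in a compact subset of $\Omega\times\mathbb R^3$, so the accelerations are bounded. Along a subsequence of any $t_j\to\infty$, the paths $x_i(t_j+\cdot)$ converge in $C^1_{loc}$ to paths $x_i^*$. By (8), the measure $\sum_i\delta_{x_i^*(t)}$ is static. Each continuous path $x_i^*$ thus takes values in a finite set and is constant. Hence $p_i\to0$.

By (8), $\dot p_i=-\nabla_i\mathcal U(X)+o(1)$. Integration over $[t,t+1]$ gives $\nabla\mathcal U(X(t))\to0$, and then $\dot p_i\to0$. Finally $H-\mathcal U(X)\to0$, so $\mathcal U(X)$ converges. ∎

Examples are the potentials $-e^{-\mu r}/r$, $-e^{-\mu r^2}/r$ and $-\sin(\mu r)/r^2$, with $\mu>0$.

## 5. Second case of relaxation: the Newton potential

If $W$ is a positive constant, $\lambda$ is concentrated at $q=0$ and Lemma 3 does not apply. Time-dependent silent densities do exist: any $\sigma=(c^{-2}\partial_t^2-\Delta)g$ with $g\in C_c^\infty(B_R\times\mathbb R)$ is silent at $0$. We show that finitely many particles cannot behave in this way, even at speeds above $c$.

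**Lemma 4.** *Let $\rho_t$, $t\in\mathbb R$, be sums of $N$ unit point masses in $\overline B_R$, with $d(\rho_t,\rho_s)\le L|t-s|$. If the family is silent at $q=0$, it is independent of time.*

*Proof.* Take units with $c=1$. Testing with the function $\operatorname{dist}(\cdot,\operatorname{supp}\rho_s)$ shows that

$$\text{each atom of }\rho_t\text{ lies within }L|t-s|\text{ of an atom of }\rho_s. \tag{9}$$

Let $x_*$ be a point of maximal modulus $r_*$ in the closure of $\bigcup_t\operatorname{supp}\rho_t$. We may assume $r_*>0$. For $|y|>r_*$, let $\beta_y$ be the image of the measure $|x-y|^{-1}\rho_s(dx)\,ds$ under the map $(x,s)\mapsto s+|x-y|$. This measure on the time axis is the retarded potential at $y$.

*Step 1: the exterior potential is static.* We use the expansion in inverse distance, as in Friedlander [13]. For a Gaussian $h$, the function

$$G(y,t)=\int h(t'-t)\,\beta_y(dt')=\iint\frac{h(s+|x-y|-t)}{|x-y|}\,\rho_s(dx)\,ds$$

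is real analytic and solves the wave equation in $|y|>r_*$. Write $y=n/z$ and $t=u+1/z$. Then $G=zJ$, where

$$J=\iint \ell^{-1}h\Big(s-u+\frac{\ell-1}z\Big)\rho_s(dx)\,ds,\qquad \ell=(1-2z\,n\cdot x+z^2|x|^2)^{1/2}.$$

The function $J$ is holomorphic in a disc about $z=0$ and bounded there, uniformly in $(n,u)$. Its Taylor coefficients $J_k(n,u)$ are thus smooth and bounded. With $\Delta_S$ the Laplacian on the unit sphere, the wave equation gives

$$-2(k+1)\,\partial_uJ_{k+1}=\big(k(k+1)+\Delta_S\big)J_k .$$

The coefficient $J_0=A[1](u,n,0)$ is independent of $u$. If $J_k$ is independent of $u$, then $J_{k+1}$ is affine in $u$ and bounded, so it is independent of $u$ too.

Hence $\partial_tG=0$ for large $|y|$, and by analyticity for all $|y|>r_*$. Letting the width of $h$ tend to zero, we find $\beta_y=\psi(y)\,dt$ for some function $\psi$.

*Step 2: $\psi$ is unbounded near $x_*$.* Put $y_\varepsilon=(1+\varepsilon/r_*)x_*$ for $0<\varepsilon\le1$. At some time $s_0$ there is an atom within $\varepsilon$ of $x_*$. By (9), $\rho_s$ has an atom within $2\varepsilon+L|s-s_0|$ of $y_\varepsilon$. For $|s-s_0|\le1$ these atoms contribute to $\beta_{y_\varepsilon}([s_0-1,s_0+3+L])$. Therefore

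$$(4+L)\,\psi(y_\varepsilon)\ge\int_{-1}^1\frac{ds}{2\varepsilon+L|s|}\to\infty\qquad(\varepsilon\to0).$$

*Step 3: $x_*$ is occupied at all times.* Suppose it is not an atom of $\rho_{t_0}$. By (9) there is $\delta\in(0,1)$ such that all atoms of $\rho_s$ are at least $2\delta$ away from $x_*$ when $|s-t_0|\le2\delta$. Take $\varepsilon\le\delta$ and $I=[t_0-\delta,t_0+\delta]$.

An atom $x$ of $\rho_s$ that contributes to $\beta_{y_\varepsilon}(I)$ satisfies $|x-y_\varepsilon|\ge\delta$. Indeed, otherwise $|s-t_0|<2\delta$ and $|x-x_*|<2\delta$. The contributing times $s$ lie in an interval of length at most $2r_*+3$. Thus

$$2\delta\,\psi(y_\varepsilon)\le N(2r_*+3)/\delta,$$

which contradicts Step 2.

Consequently $\rho_t-\delta_{x_*}$ is a sum of $N-1$ unit masses. It is silent and has the same Lipschitz bound, so induction on $N$ completes the proof. ∎

**Theorem 3.** *Let $W$ be a positive constant and let (1) hold. Then for every $N$, every solution of (3) comes to rest.*

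*Proof.* The energy bounds in the proof of Theorem 2 still hold, so by Lemma 2 every limit $\chi*\rho^*$ is silent at $0$. Testing $\chi*\rho^*$ with $h$ is the same as testing $\rho^*$ with the function $h_1$ defined by

$$\hat h_1(\omega)=\hat h(\omega)\,\hat\chi(\omega n/c).$$

By (1), such $h_1$ include all Schwartz functions with compactly supported Fourier transform. These are dense in the Schwartz space, so $\rho^*$ is silent at $0$. By Lemma 4 it is static. This gives (8), and the proof of Theorem 2(b) applies. ∎

We now apply this to the system of [6,7] with $N$ particles and $c=1$:

$$\ddot\phi=\Delta\phi-\sum_{i=1}^N\chi(x-x_i),\qquad \dot x_i=v(p_i),\qquad \dot p_i=-\nabla(V+\chi*\phi)(x_i). \tag{10}$$

**Corollary.** *Assume (1), and let $V\in C^2(\mathbb R^3)$ tend to infinity as $|x|\to\infty$. Let the initial fields $\phi_0\in C^2$, $\dot\phi_0\in C^1$ satisfy $\phi_0\to0$ at infinity and*

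$$|\nabla\phi_0|+|\dot\phi_0|+|x|\big(|\nabla^2\phi_0|+|\nabla\dot\phi_0|\big)=O(|x|^{-\alpha}),\qquad\alpha>3/2 .$$

*Then the particles in (10) come to rest. With $U=-1/(4\pi|x|)$, the functions $\dot\phi$, $\phi-U*\sigma$ and $\nabla(\phi-U*\sigma)$ tend to zero locally uniformly.*

*Proof.* The energy

$$\sum_i\big(K(p_i)+V(x_i)\big)+\tfrac12\int(\dot\phi^2+|\nabla\phi|^2)\,dx+\int\phi\sigma\,dx$$

is conserved. Its last two terms together are at least $E_{int}$, which is bounded below. Hence the particles stay in a compact subset of some ball $\Omega$. We may add a constant to $V$ and change it near $\partial\Omega$ to obtain a vessel.

On bounded sets and for large $t$ we have $\phi=\Phi+\phi_{free}$, where $\phi_{free}$ is the free wave with the given data. Kirchhoff's formula gives $\phi_{free}\to0$ and $|\nabla\phi_{free}|+|\dot\phi_{free}|=O(t^{-\alpha})$ locally uniformly. Theorem 3 therefore applies with $F=-\chi*\nabla\phi_{free}$. The statements about the field follow by differentiating $\Phi(x,t)=\int U(z)\sigma(x-z,t-|z|)\,dz$ and using $\dot x_i\to0$. ∎

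For $N=1$ and $K=p^2/2$, this is the attraction theorem of [7] without the assumption of planar motion.

## 6. Rate of relaxation

**Theorem 4.** *Under the hypotheses of Theorem 2 or 3, let $F=0$. Let $X^*$ be a nondegenerate critical point of $\mathcal U$ with distinct positions $x_j^*$. Every solution of (3) that converges to $X^*$ does so exponentially fast.*

*Proof.* System (3) is a $C^1$ retarded functional differential equation with maximal delay $\tau$. We use the saddle-point property [14, Ch. 10]: if the linearization at an equilibrium has no characteristic root on the imaginary axis, every solution converging to it does so exponentially.

For $\xi\in\mathbb C^{3N}$ put $a_\xi=-\sum_j\xi_j\cdot\nabla\chi(\cdot-x_j^*)$. Substituting $X=X^*+\xi e^{zt}$ into the linearized system gives the characteristic matrix $M(z)$, where

$$\bar\xi\cdot M(z)\xi=mz^2|\xi|^2+\bar\xi\cdot\mathcal U''(X^*)\xi+\iint W(x-y)\frac{1-e^{-z|x-y|/c}}{|x-y|}\,\overline{a_\xi(x)}\,a_\xi(y)\,dx\,dy .$$

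Nondegeneracy excludes the root $z=0$. By conjugation it remains to consider $z=ic\kappa$ with $\kappa>0$. There

$$\operatorname{Im}\,\bar\xi\cdot M(ic\kappa)\xi=\kappa\Big\langle\int|\hat a_\xi(q+\kappa n)|^2\lambda(dq)\Big\rangle,$$

with $\hat a_\xi=-i\hat\chi\,g$ and $g(k)=\sum_j(k\cdot\xi_j)e^{-ik\cdot x_j^*}$. Suppose $M(ic\kappa)\xi=0$.

If $W$ is nonconstant, the entire function $\hat a_\xi$ vanishes on a shell with nonempty interior. Hence $g\equiv0$ and $\xi=0$.

If $W$ is constant, (1) gives $g=0$ on the sphere $|k|=\kappa$. The outgoing wave

$$\sum_j\xi_j\cdot\nabla_y\frac{e^{i\kappa|y-x_j^*|}}{|y-x_j^*|}$$

then has zero far-field pattern. By Rellich's lemma [15, Ch. 2] it vanishes outside a ball, and by analyticity everywhere away from the points $x_j^*$. Its singularities must therefore be absent, so again $\xi=0$. ∎

## 7. Construction of periodic motions

In this section $F=0$ and (1) holds. For $\kappa>0$ put

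$$D_\kappa(a)=\iint W(x-y)\,\frac{\sin\kappa|x-y|}{\kappa|x-y|}\,a(x)a(y)\,dx\,dy .$$

**Lemma 5.** *If $W$ is not positive definite, then $D_\kappa(a)<0$ for some $\kappa>0$ and some finite real combination $a=\sum_j\alpha_j\chi(\cdot-y_j)$ with $\sum_j\alpha_j=0$.*

*Proof.* Suppose not. We have $D_\kappa(a)=\sum\alpha_j\alpha_kw_\kappa(y_j-y_k)$, where

$$w_\kappa=\chi*\chi*\Big(W(x)\frac{\sin\kappa|x|}{\kappa|x|}\Big)$$

vanishes at infinity. Given weights $\alpha_j$ with an arbitrary sum $s$, add $l$ points of weight $-s/l$. Moving these points far from the others and from each other gives

$$\sum\alpha_j\alpha_kw_\kappa(y_j-y_k)+s^2w_\kappa(0)/l\ge0 .$$

Letting $l\to\infty$ and then $\kappa\to0$, we see that $\chi*\chi*W$ is positive definite. Thus $\hat\chi^2\hat W\ge0$ as a distribution. Since $\hat\chi^2$ is smooth and strictly positive, $\hat W\ge0$. This is a contradiction. ∎

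**Theorem 5.** *(a) Suppose neither $W$ nor $-W$ is positive definite. For every $c$ and all sufficiently large $N$, there is a vessel with smooth $V$ in which (3) has a nonconstant periodic solution.*

*(b) If the self-action is deleted from (3), the same conclusion holds for every nonconstant $W$.*

*Proof.* We look for a choreography, that is, a motion in which all particles follow one loop with equal time lags, as in celestial mechanics [16].

*Step 1: trial motions.* Let $\zeta:\mathbb R/\mathbb Z\to\mathbb R^3$ be a smooth embedded loop. Let $b$ be smooth and 1-periodic with $|b|<1/(4\pi)$. For $\omega>0$ put $T=2\pi/\omega$ and

$$\gamma(t)=\zeta\Big(\frac t{NT}+\frac1N\,b\Big(\frac t{NT}\Big)\cos\omega t\Big),\qquad x_i(t)=\gamma(t+iT).$$

The argument of $\zeta$ has time derivative $(NT)^{-1}\big(1-2\pi b\sin\omega t+O(1/N)\big)$, which is positive for large $N$. So $\gamma$ traverses the loop once in time $NT$, with nonzero speed $O(1/N)$. The density $\sigma$ is $T$-periodic.

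The derivative $\dot\sigma$ is a Riemann sum over the loop. Using $\int_0^1\partial_\theta\chi(x-\zeta(\theta))\,d\theta=0$ and integrating by parts, we get

$$\dot\sigma=\omega\sin(\omega t)\,a_b+O(1/N),\qquad a_b(x)=\int_0^1b'(\theta)\,\chi(x-\zeta(\theta))\,d\theta . \tag{11}$$

Hence the time average of $P$ is

$$\bar P=\frac{\omega^2}{2c}D_{\omega/c}(a_b)+O(1/N). \tag{12}$$

These estimates are uniform when $(b,\omega)$ ranges over a fixed line segment of such parameters.

*Step 2: zero mean power.* Apply Lemma 5 to $W$ and to $-W$, and choose $\zeta$ through all the resulting points. The derivative $b'$ is an arbitrary smooth function of mean zero. So $a_b$ can approximate uniformly a small multiple of either combination from Lemma 5. This gives pairs $(b_\pm,\omega_\pm)$ with $\pm D_{\omega_\pm/c}(a_{b_\pm})>0$.

For large $N$, formula (12) shows that $\bar P$ has opposite signs at these two pairs. By continuity $\bar P=0$ at some point of the segment joining them. Fix that point.

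*Step 3: the vessel.* Define $p(t)$ by $v(p)=\dot\gamma$, and put $Z(t)=-\dot p(t)-\nabla\Psi(\gamma(t),t)$. By periodicity, (7) and Lemma 1,

$$\int_0^{NT}Z\cdot\dot\gamma\,dt=-\int_0^T\!\!\int\Phi\dot\sigma\,dx\,dt=-T\bar P=0 .$$

Therefore the formula

$$V(\gamma(t)+y)=\int_0^tZ\cdot\dot\gamma\,ds+Z(t)\cdot y,\qquad y\perp\dot\gamma(t),$$

defines a smooth single-valued function in a tube around the loop, with $\nabla V(\gamma(t))=Z(t)$. Extend it to a ball by a cutoff, and add a constant and a wall that vanishes near the loop. The paths $x_i$ then solve (3) exactly. This proves (a).

*Step 4: no self-action.* Let $\Psi_0$ and $\bar P_0$ be the potential and mean power generated by $\sigma_0=\chi(\cdot-\gamma(t))$. In Step 3 replace $\Psi$ by $\Psi-\Psi_0$. By Lemma 1, the condition $\bar P=0$ becomes

$$\bar P-N\bar P_0=0 .$$

Since $\dot\sigma_0=O(1/N)$, we have $N\bar P_0=O(1/N)$. Step 2 is therefore unchanged when neither $W$ nor $-W$ is positive definite.

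Now let $W$ be positive definite and nonconstant; the opposite sign is symmetric. Lemma 5 applied to $-W$ still provides $(b_+,\omega_+)$, where $\bar P-N\bar P_0>0$ for large $N$. Take $(0,\omega_+)$ as the other endpoint. There (11) gives $\bar P=O(N^{-2})$. Also $\ddot\gamma=O(N^{-2})$, so

$$\dot\sigma_0(x,u+n\cdot x/c)=-\dot\gamma(u)\cdot\nabla\chi(x-\gamma(u))+O(N^{-2}).$$

By (5) and isotropy,

$$N\bar P_0=\frac{1}{3cNT^2}\int|q|^2\hat\chi^2\,d\lambda\int_0^1|\zeta'|^2d\theta+O(N^{-2}).$$

The leading coefficient is positive, so $\bar P-N\bar P_0<0$ for large $N$. Steps 2 and 3 then prove (b). ∎

We can now state the classification.

**Theorem 6.** *Assume (1) and $F=0$, and fix any $c,m>0$. Exactly one of the following holds for system (3).*

1. *$W$ is positive definite. Every motion, for every $N$ and every vessel, comes to rest.*
2. *$-W$ is positive definite. Every motion comes to rest or has $\sup_tE=\infty$, and the second alternative occurs.*
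3. *Neither is positive definite. For all large $N$, some vessel admits a nonconstant periodic motion.*

*In particular, all motions come to rest if and only if $W$ is positive definite.*

*Proof.* The cases are disjoint because $W\not\equiv0$. Case 1 is Theorems 2 and 3, and case 3 is Theorem 5.

In case 2, suppose $E$ is bounded. Then $\dot\sigma$, $Q$ and $H$ are bounded, and (6) gives $\int^\infty|P|<\infty$ and the convergence of $H$. These are the bounds from which Theorems 2 and 3 were deduced, so the motion comes to rest.

To see that the other alternative occurs, take $N=1$ and a vessel whose only critical point is the minimum of $V$. Keep the particle at rest at another point during $[-\tau,0]$, and then release it. Here $\dot\sigma$ is continuous from time $-\tau$ on, so (6) holds for $t\ge0$. Thus $H(t)\ge H(0)>\min\mathcal U$, whereas coming to rest would force $H\to\min\mathcal U$. ∎

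A positive definite function satisfies $|W|\le W(0)$. Every *bounded* potential in our class has $W(0)=0$ and therefore belongs to case 3. The Morse and Gaussian potentials are examples.

## 8. Summary and conclusions

a) The retarded kinetic equation (2) obeys the exact balance (6). For positive definite $-|x|U(x)$ this is an H-theorem, valid for discrete and continuous phase densities at any finite $c$.

b) Under the Wiener condition, this positivity is *necessary and sufficient* for all confined $N$-particle motions to come to rest. Convergence to a nondegenerate equilibrium with distinct positions is exponential.

c) The relaxation theorems of [6,7] hold for any number of identical particles, with no restriction on their speeds or on the shape of their trajectories.

d) Noninvariance under time reversal, the criterion used in [1], does not imply relaxation. Periodic motions exist for all bounded potentials of the class considered. Without self-action they exist for all its potentials other than multiples of $1/|x|$.

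e) The equilibrium reached by $N$ particles is mechanical, so the field acts as a thermostat at zero temperature. The limit of point particles, the stability of the periodic motions, and the relaxation of continuous densities for the pure Newton potential are not settled here.
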